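# A short proof of completeness, the finite model property and decidability for ILR and ILP₀

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mikec and Vuković proved that the interpretability logics ILR and ILP₀ are complete for generalized Veltman semantics, have the finite model property, and are decidable. We give a short, self-contained proof of all three statements at once. A relativization shows that a non-theorem remains a non-theorem after adding a suitable axiom $\Box^m\bot$. The Lindenbaum algebra in finitely many variables is then finite, and its atoms form the required frame. Each principle needs only a one-line syntactic check. The same proof covers every combination of the principles M, M₀, P, P₀, R, W and W\*. This includes ILWR, whose completeness Mikec and Vuković left open.

## 1. Introduction

### The theorem

The logics ILP₀ and ILR extend the basic interpretability logic IL by the schemata

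$$\mathsf P_0:\quad A\rhd\Diamond B\to\Box(A\rhd B),$$

$$\mathsf R:\quad A\rhd B\to\neg(A\rhd\neg C)\rhd B\wedge\Box C.$$

Throughout, *frame* means generalized Veltman frame, also called Verbrugge frame. An *$\mathsf X$-frame* is a frame validating the schema $\mathsf X$. Definitions are in Section 2.

**Theorem 1** (Mikec–Vuković [12]). *Let $\mathsf X$ be $\mathsf P_0$ or $\mathsf R$. For every formula $A$ the following are equivalent:*

1. *$\mathrm{IL}\mathsf X\vdash A$;*
2. *$A$ is valid in all $\mathsf X$-frames;*
3. *$A$ is valid in all finite $\mathsf X$-frames.*

*Moreover, $\mathrm{IL}\mathsf X$ is decidable.*

### The previous proof

The simplest earlier proof I know is that of [12], whose method is also the one described in the survey [10]. It has two stages.

For completeness, it builds an infinite model from maximal consistent sets. This uses the labelled successor relations and existence lemmas of Bílková, Goris and Joosten [1, 6]. Each principle then needs a labelling lemma and a proof that the model satisfies its frame condition.

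For finiteness, it applies the filtration theorem of Perkov and Vuković [14], which takes quotients by largest bisimulations. Each principle needs a further proof that filtration preserves its frame condition.

The principle $\mathsf W$ requires a different model and a separate argument. The authors of [12] report that they could not handle $\mathsf W$ and $\mathsf R$ together, and that ILWR might be incomplete. The difficulty this logic poses for labels is discussed in [6]. I know of no later solution.

### What is new

The proof below has two steps.

- **Bounding the height (Section 3).** If $\mathrm{IL}\mathsf X\nvdash A$ and $A$ has $n$ subformulas, then $\mathrm{IL}\mathsf X\nvdash\Box^{n+1}\bot\to A$.
- **Finite frames (Section 4).** Every extension of IL that proves some $\Box^m\bot$ is complete for its finite frames.

It uses no labels, existence lemmas, bisimulations or filtrations, and it assumes only elementary normal modal logic and Boolean algebra. The frame conditions for $\mathsf P_0$ and $\mathsf R$ do not have to be verified or preserved. Every subset of our frame is defined by a formula, so the frame validates the whole logic automatically. The only work specific to a principle is one row of the table in Lemma 2.

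The argument proves a general criterion, Theorem 6. As a by-product, ILWR is complete, has the finite model property and is decidable (Corollary 7).

### Sources of the ideas

Restricting to maximal points is the idea behind Fine's theorem on transitive subframe logics [4]; see Wolter [16] for subframe logics and relativization. A related notion for intuitionistic strict implication, extension stability, is discussed by de Groot and Litak [5]. The formula $\theta$ in Lemma 3 expresses the condition by which [12] selects its worlds.

Local finiteness at bounded height goes back to Segerberg [15], and a version for ILM appears in [13]. Reading a frame off the atoms of an algebra follows Jónsson and Tarski [9]. Everything needed from these ideas is proved here.

## 2. Definitions

Formulas are built from variables and $\bot$ by $\to$ and $\rhd$. Put $\Box A:=\neg A\rhd\bot$ and $\Diamond A:=\neg\Box\neg A$. The connective $\rhd$ binds more weakly than $\wedge$ and $\vee$, and more strongly than $\to$.

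A *logic* is a set of formulas that is closed under modus ponens, necessitation and substitution, and contains all tautologies and all instances of the following schemata.

| Name | Schema |
|---|---|
| K | $\Box(A\to B)\to(\Box A\to\Box B)$ |
| Löb | $\Box(\Box C\to C)\to\Box C$ |
| J1 | $\Box(A\to B)\to A\rhd B$ |
| J2 | $(A\rhd B)\wedge(B\rhd D)\to A\rhd D$ |
| J3 | $(A\rhd D)\wedge(B\rhd D)\to A\vee B\rhd D$ |
| J4 | $A\rhd B\to(\Diamond A\to\Diamond B)$ |
| J5 | $\Diamond A\rhd A$ |

IL is the least logic, and $\mathrm{IL}\mathsf X$ is the least logic containing $\mathsf X$. A bare $\vdash$ means provability in IL.

By necessitation and J1, a logic that proves $A\to B$ proves $A\rhd B$. By J2, we may therefore strengthen the left argument of $\rhd$ and weaken the right one. We call this *monotonicity*. It follows that, in every logic, provably equivalent formulas can replace each other. In particular, $\Diamond A$ is equivalent to $\neg(A\rhd\bot)$.

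We use three standard theorems of IL:

$$\Diamond\Diamond A\to\Diamond A,\tag{1}$$

$$\Diamond A\to\Diamond(A\wedge\Box\neg A),\tag{2}$$

$$A\rhd A\wedge\Box\neg A.\tag{3}$$

Formula (1) follows from J5 and J4, and (2) is the contrapositive of Löb's axiom for $\neg A$. For (3), put $H=A\wedge\Box\neg A$. Then $\vdash A\to H\vee\Diamond H$ by (2), and $\vdash H\vee\Diamond H\rhd H$ by J1, J5 and J3.

A *frame* $(W,R,(S_w)_{w\in W})$ consists of a nonempty set $W$, a transitive and conversely well-founded relation $R$ on $W$, and relations $S_w$ between worlds and sets of worlds. Writing $R[w]=\{u:wRu\}$, we require:

- **(a)** if $uS_wV$, then $wRu$ and $\emptyset\ne V\subseteq R[w]$;
- **(b)** if $wRu$, then $uS_w\{u\}$;
- **(c)** if $uS_wV$ and $vS_wZ_v$ for all $v\in V$, then $uS_w\bigcup_{v\in V}Z_v$;
- **(d)** if $wRuRv$, then $uS_w\{v\}$;
- **(e)** if $uS_wV$ and $V\subseteq Z\subseteq R[w]$, then $uS_wZ$.

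Given a valuation, $w\Vdash A\rhd B$ means that for each $u\in R[w]$ with $u\Vdash A$ there is $V$ such that $uS_wV$ and $B$ holds throughout $V$. A formula is *valid* in a frame if it holds at every world under every valuation.

The formulas valid in a frame form a logic (*soundness*). Indeed, by (a), $\Box$ has its usual Kripke meaning, so K and Löb are valid. Axiom J3 is immediate, and J4 follows from (a). Given (a), the axioms J1, J2 and J5 follow from (b), (c) and (d) respectively. The three rules preserve validity.

## 3. Bounding the height

For a formula $\theta$, define the *relativization* $A^\theta$ by

$$p^\theta=p,\qquad\bot^\theta=\bot,\qquad(A\to B)^\theta=A^\theta\to B^\theta,$$

$$(A\rhd B)^\theta=(\theta\wedge A^\theta)\rhd(\theta\wedge B^\theta).$$

Up to equivalence in IL, $(\Box A)^\theta$ is $\Box(\theta\to A^\theta)$ and $(\Diamond A)^\theta$ is $\Diamond(\theta\wedge A^\theta)$.

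Call a logic $\Lambda$ *stable* if $\Lambda\vdash A$ implies $\Lambda\vdash A^\theta$ for all $A$ and $\theta$.

**Lemma 2.** *IL, ILP₀ and ILR are stable.*

*Proof.* We use induction on derivations from axiom instances by modus ponens and necessitation. Relativization commutes with modus ponens. For necessitation, from $A^\theta$ we derive $\theta\to A^\theta$ and then $\Box(\theta\to A^\theta)$.

Tautologies relativize to tautologies. Axiom K becomes

$$\Box(\theta\to(A^\theta\to B^\theta))\to\big(\Box(\theta\to A^\theta)\to\Box(\theta\to B^\theta)\big),$$

which is provable in normal modal logic. For the other axioms put

$$a=\theta\wedge A^\theta,\qquad b=\theta\wedge B^\theta,\qquad c=(\theta\to C^\theta),\qquad d=\theta\wedge D^\theta.$$

Note that $\theta\wedge\neg C^\theta$ is equivalent to $\neg c$. Up to equivalence in IL, the relativizations are as follows.

| Axiom | Relativization |
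|---|---|
| Löb | $\Box(\Box c\to c)\to\Box c$ |
| J1 | $\Box(a\to b)\to a\rhd b$ |
| J2 | $(a\rhd b)\wedge(b\rhd d)\to a\rhd d$ |
| J3 | $(a\rhd d)\wedge(b\rhd d)\to a\vee b\rhd d$ |
| J4 | $a\rhd b\to(\Diamond a\to\Diamond b)$ |
| J5 | $\theta\wedge\Diamond a\rhd a$ |
| $\mathsf P_0$ | $a\rhd\theta\wedge\Diamond b\to\Box(\theta\to a\rhd b)$ |
| $\mathsf R$ | $a\rhd b\to\theta\wedge\neg(a\rhd\neg c)\rhd b\wedge\Box c$ |

In each row, deleting every displayed "$\theta\wedge$" and "$\theta\to$" leaves an instance of the same axiom. That instance implies the row by monotonicity of $\rhd$ and $\Box$. ∎

**Lemma 3.** *Let $\Lambda$ be stable, and let $A$ have $n$ subformulas. If $\Lambda\vdash\Box^{n+1}\bot\to A$, then $\Lambda\vdash A$.*

*Proof.* Let $G_1,\dots,G_n$ be the subformulas of $A$, and put

$$H_i=G_i\wedge\Box\neg G_i,\qquad\theta=H_1\vee\dots\vee H_n.$$

By stability, $\Lambda\vdash(\Box^{n+1}\bot)^\theta\to A^\theta$. So it suffices to prove two claims.

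*Claim 1: $\vdash A^\theta\leftrightarrow A$.*

Since $H_i$ implies $\theta\wedge G_i$, formula (3) gives $\vdash G_i\rhd\theta\wedge G_i$. Also $\vdash\theta\wedge G_i\rhd G_i$. By J2, for all $i$ and $j$,

$$\vdash(\theta\wedge G_i\rhd\theta\wedge G_j)\leftrightarrow(G_i\rhd G_j).$$

Induction now gives $\vdash G^\theta\leftrightarrow G$ for every subformula $G$ of $A$.

*Claim 2: $\vdash(\Box^{n+1}\bot)^\theta$.*

The negation of this formula is equivalent to $\Diamond(\theta\wedge\Diamond(\theta\wedge\dots\wedge\Diamond\theta))$, with $n+1$ diamonds. Since $\Diamond$ and $\wedge$ distribute over $\vee$, this is equivalent to a disjunction of formulas

$$\Diamond(H_{i_0}\wedge\Diamond(H_{i_1}\wedge\dots\wedge\Diamond H_{i_n})).$$

In each disjunct some index $i$ occurs twice. The conjunction beginning at its first occurrence implies $H_i\wedge\Diamond^kH_i$ for some $k\ge1$. By (1), it therefore implies the contradiction $\Box\neg G_i\wedge\Diamond G_i$. As $\vdash\neg\Diamond\bot$, the whole disjunct is refutable. ∎

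## 4. Finite frames

Write $A\sim_kB$ if $\vdash\Box^k\bot\to(A\leftrightarrow B)$.

**Lemma 4.** *For each $k$, the formulas in a fixed finite set of variables fall into finitely many $\sim_k$-classes.*

*Proof.* For $k=0$ there is one class, since $\Box^0\bot=\bot$.

Suppose $A\sim_kA'$ and $B\sim_kB'$. By necessitation and K, $\Box^{k+1}\bot$ provably implies $\Box(A\leftrightarrow A')$ and $\Box(B\leftrightarrow B')$. By J1 and J2,

$$(A\rhd B)\sim_{k+1}(A'\rhd B').$$

So if there are finitely many $\sim_k$-classes, there are finitely many formulas of the form $A\rhd B$ up to $\sim_{k+1}$. Every formula is a Boolean combination of such formulas and variables. Hence there are finitely many $\sim_{k+1}$-classes. ∎

**Lemma 5.** *Let $\Lambda$ be any logic that proves $\Box^m\bot$ for some $m$. If $\Lambda\nvdash A$, then some finite frame validates $\Lambda$ but not $A$.*

*Proof.* Consider the formulas in the variables of $A$, modulo equivalence in $\Lambda$. Their classes $[B]$ form a Boolean algebra with an additional operation $\rhd$. The algebra is finite by Lemma 4, and nontrivial because $[A]\neq[\top]$. Identify it with the power set of its finite, nonempty set $W$ of atoms. Then $\rhd$, $\Box$ and $\Diamond$ are operations on subsets of $W$.

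Every subset of $W$ is the class of a formula, and $\Lambda$ is closed under substitution. Hence every theorem of $\Lambda$ takes the value $W$ under **every** assignment of subsets of $W$ to its variables. On the other hand, $A$ takes the value $[A]\ne W$ under the assignment $p\mapsto[p]$.

It therefore suffices to define a frame on $W$ whose truth clause for $\rhd$ computes the operation $\rhd$ of the algebra. Write $X\preceq_wY$ for $w\in X\rhd Y$, and put

$$wRu\iff w\in\Diamond\{u\},$$

$$uS_wV\iff wRu,\quad V\subseteq R[w]\quad\text{and}\quad\{u\}\preceq_wV.$$

*The relation $R$.* Since $\Diamond$ preserves finite unions, $w\in\Diamond X$ if and only if $R[w]$ meets $X$. Dually, $w\in\Box X$ if and only if $R[w]\subseteq X$. By (1), $R$ is transitive. If $wRw$, then (2) gives

$$w\in\Diamond(\{w\}\setminus\Diamond\{w\})=\Diamond\emptyset=\emptyset,$$

which is impossible. So $R$ is a strict partial order on a finite set, and hence conversely well-founded.

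*The relations $S_w$.* Fix $w$ and write $\preceq$ for $\preceq_w$. Axioms J1, J2 and J3, with the finiteness of $W$, give:

- **(i)** if $X\cap R[w]\subseteq Y$, then $X\preceq Y$;
- **(ii)** $\preceq$ is transitive;
- **(iii)** if $\{u\}\preceq Y$ for all $u\in X$, then $X\preceq Y$.

The requirements on a frame follow.

- **(a)** If $wRu$, then $w\in\Diamond\{u\}=W\setminus(\{u\}\rhd\emptyset)$. So $uS_w\emptyset$ is impossible.
- **(b)** By (i), $\{u\}\preceq\{u\}$.
- **(c)** Put $Z=\bigcup_{v\in V}Z_v$. For each $v\in V$ we have $\{v\}\preceq Z_v\preceq Z$. So $\{u\}\preceq V\preceq Z$ by (iii).
- **(d)** If $wRuRv$, then $wRv$, and $\{u\}\preceq\Diamond\{v\}\preceq\{v\}$ by (i) and J5.
- **(e)** By (i), $\{u\}\preceq V\preceq Z$.

*The truth clause.* We must show that $X\preceq Y$ if and only if each $u\in X\cap R[w]$ has some $V\subseteq Y$ with $uS_wV$.

If $X\preceq Y$ and $u\in X\cap R[w]$, then $\{u\}\preceq X\preceq Y\preceq Y\cap R[w]$. So $V=Y\cap R[w]$ works. Conversely, suppose each $u\in X\cap R[w]$ has such a $V$. Then $\{u\}\preceq V\preceq Y$ for each of them, so $X\preceq X\cap R[w]\preceq Y$ by (i) and (iii). ∎

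## 5. The main theorem

**Theorem 6.** *A stable logic $\Lambda$ proves every formula that is valid in all finite frames validating $\Lambda$. If, in addition, $\Lambda$ is axiomatized over IL by finitely many schemata, then it is decidable.*

*Proof.* Suppose $\Lambda\nvdash A$. By Lemma 3 there is $m$ such that $A$ does not belong to

$$\Lambda'=\{B:\Lambda\vdash\Box^m\bot\to B\}.$$

This set contains $\Lambda$ and $\Box^m\bot$, and it is closed under modus ponens and substitution. It is also closed under necessitation: from $\Box^m\bot\to B$ we derive $\Box^{m+1}\bot\to\Box B$, and $\vdash\Box^m\bot\to\Box^{m+1}\bot$. So $\Lambda'$ is a logic. By Lemma 5, some finite frame validates $\Lambda'$, and hence $\Lambda$, but not $A$.

Now suppose $\Lambda$ has finitely many axiom schemata. A schema is valid in a frame exactly when its instance with distinct variables is, and this is decidable for a finite frame. Given $A$, search in parallel for a proof of $A$ and for a finite frame that validates the schemata but not $A$. By soundness and the first part, exactly one search succeeds. ∎

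**Proof of Theorem 1.** Statement 1 implies 2 by soundness, and 2 trivially implies 3. Lemma 2 and Theorem 6 show that 3 implies 1 and that $\mathrm{IL}\mathsf X$ is decidable. ∎

Applying the equivalence of 2 and 3 to $\neg A$ gives the finite model property as it is phrased in [12]: a formula satisfiable on an $\mathsf X$-frame is satisfiable on a finite one.

Generalized semantics is essential in Lemma 5. An ordinary Veltman frame would require that $\{u\}\preceq_wY\cup Z$ imply $\{u\}\preceq_wY$ or $\{u\}\preceq_wZ$, which the axioms do not guarantee. Indeed, ILP₀ is incomplete for ordinary Veltman frames [8].

## 6. The other principles

Mikec and Vuković also treat the five principles below. With $a,b,c$ as in Lemma 2, and noting that $(\Box\neg A)^\theta$ is equivalent to $\Box\neg a$, they relativize as follows.

| Name | Schema | Relativization |
|---|---|---|
| $\mathsf M$ | $A\rhd B\to A\wedge\Box C\rhd B\wedge\Box C$ | $a\rhd b\to a\wedge\Box c\rhd b\wedge\Box c$ |
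| $\mathsf M_0$ | $A\rhd B\to\Diamond A\wedge\Box C\rhd B\wedge\Box C$ | $a\rhd b\to\theta\wedge\Diamond a\wedge\Box c\rhd b\wedge\Box c$ |
| $\mathsf P$ | $A\rhd B\to\Box(A\rhd B)$ | $a\rhd b\to\Box(\theta\to a\rhd b)$ |
| $\mathsf W$ | $A\rhd B\to A\rhd B\wedge\Box\neg A$ | $a\rhd b\to a\rhd b\wedge\Box\neg a$ |
| $\mathsf W^*$ | $A\rhd B\to B\wedge\Box C\rhd B\wedge\Box C\wedge\Box\neg A$ | $a\rhd b\to b\wedge\Box c\rhd b\wedge\Box c\wedge\Box\neg a$ |

**Corollary 7.** *The extension of IL by any subset of $\{\mathsf M,\mathsf M_0,\mathsf P,\mathsf P_0,\mathsf R,\mathsf W,\mathsf W^*\}$ is sound and complete for its finite frames, and is decidable. In particular, this holds for ILWR.*

*Proof.* Each relativization in the table is an instance of the same principle, or follows from one by monotonicity. The induction of Lemma 2 therefore shows that the logic is stable, and Theorem 6 applies. ∎

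This recovers all the completeness theorems of [12]. For the five principles of this section taken singly, the conclusions were already known [2, 3, 7, 11, 14].

## Appendix: the explicit frame conditions

The $\mathsf P_0$-frames and $\mathsf R$-frames are described in [12] by explicit conditions due to Goris and Joosten [8]. Our proof does not use these conditions. We verify them here so that Theorem 1 is also proved in that formulation.

Call $Y\subseteq R[x]$ a *choice set for $(x,u)$* if $Y$ meets every $Z$ with $uS_xZ$. Write $R[U]=\bigcup_{v\in U}R[v]$. The conditions are:

- $(\mathsf P_0)_{\rm gen}$: if $wRxRuS_wV$ and $R[v]\cap Z\ne\emptyset$ for all $v\in V$, then $uS_xZ'$ for some $Z'\subseteq Z$.
- $(\mathsf R)_{\rm gen}$: if $wRxRuS_wV$ and $Y$ is a choice set for $(x,u)$, then there is $U\subseteq V$ with $xS_wU$ and $R[U]\subseteq Y$.

**Proposition 8.** *For $\mathsf X\in\{\mathsf P_0,\mathsf R\}$, a frame validates $\mathsf X$ if and only if it satisfies $(\mathsf X)_{\rm gen}$.*

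*Proof.* Suppose $\mathsf P_0$ is valid and the hypotheses of $(\mathsf P_0)_{\rm gen}$ hold. Give $p$ and $q$ the truth sets $\{u\}$ and $Z$. Then $w\Vdash p\rhd\Diamond q$. Hence $x\Vdash p\rhd q$, which supplies $Z'$.

Conversely, assume $(\mathsf P_0)_{\rm gen}$. Let $w\Vdash A\rhd\Diamond B$, $wRxRu$ and $u\Vdash A$. Choose $V$ with $uS_wV$ on which $\Diamond B$ holds. The condition, with $Z$ the truth set of $B$, gives $Z'$ with $uS_xZ'$ on which $B$ holds. So $w\Vdash\Box(A\rhd B)$.

Suppose $\mathsf R$ is valid and the hypotheses of $(\mathsf R)_{\rm gen}$ hold. Give $p$, $q$ and $r$ the truth sets $\{u\}$, $V$ and $Y$. Then $w\Vdash p\rhd q$ and $x\Vdash\neg(p\rhd\neg r)$. Hence $xS_wU$ for some $U$ on which $q\wedge\Box r$ holds. This says that $U\subseteq V$ and $R[U]\subseteq Y$.

Conversely, assume $(\mathsf R)_{\rm gen}$. Let $w\Vdash A\rhd B$, $wRx$ and $x\Vdash\neg(A\rhd\neg C)$. Then there is $u\in R[x]$ with $u\Vdash A$ such that $Y=\{y\in R[x]:y\Vdash C\}$ is a choice set for $(x,u)$. Choose $V$ with $uS_wV$ on which $B$ holds. The condition gives $U$ with $xS_wU$ on which $B\wedge\Box C$ holds, as required. ∎
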